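# A short proof of the local smoothing estimates for Schrödinger equations on hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawrie, Lührmann, Oh and Shahshahani proved global-in-time, frequency localized local smoothing estimates on $\mathbb H^d$ for Schrödinger operators with large time-dependent potentials and small metric perturbations. We give a short proof of their four theorems. One multiplier inequality serves at all frequencies, a semigroup identity replaces the reverse Bernstein inequality, and the heat flow is controlled by conjugation with smooth weights. The proof needs less regularity of the coefficients, and it gives the estimates without error term in stronger norms.

## 1. Introduction

This paper concerns the equation
$$(-i\partial_t+H)u=F,\qquad u(0)=u_0,\tag{1.1}$$
on hyperbolic space $(\mathbb H^d,h)$, $d\ge2$, where
$$Hu=-\operatorname{div}(a\nabla u)+\tfrac1i\big(b\cdot\nabla u+\operatorname{div}(bu)\big)+Vu .$$
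Here $a$ is a real symmetric two-tensor, $b$ a complex vector field and $V$ a complex function. All three are smooth in $x$ and measurable in $t$. Lawrie, Lührmann, Oh and Shahshahani [LLOS] showed that solutions gain half a derivative in $L^2_{t,x}$, with spatial weights that are sharp at high frequencies. Our goal is a short proof of their theorems.

### 1.1. Statements of the main results

Let $r$ be the distance to a fixed origin. Put $\langle r\rangle=(1+r^2)^{1/2}$, $B_R=\{r\le R\}$, $A_\ell=\{2^\ell\le r\le2^{\ell+1}\}$, and
$$\rho=\tfrac{d-1}2,\qquad \Lambda=-\Delta-\rho^2\ge0,\qquad P_s=s\Lambda e^{-s\Lambda},\qquad k_s=\lfloor\log_2s^{-1/2}\rfloor .$$
With $\|v\|_\Omega=\|v\|_{L^2(\mathbb R\times\Omega)}$, the norms of [LLOS] are
$$\begin{aligned}
\|v\|_{LE_s}&=s^{-\frac14}\|v\|_{B_{2^{-k_s}}}+\sup_{\ell\ge-k_s}\|r^{-\frac12}v\|_{A_\ell},&\quad \|v\|_{LE_{\rm low}}&=\|v\|_{B_1}+\sup_{\ell\ge0}\|r^{-\frac32}v\|_{A_\ell},\\
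\|G\|_{LE_s^*}&=s^{\frac14}\|G\|_{B_{2^{-k_s}}}+\sum_{\ell\ge-k_s}\|r^{\frac12}G\|_{A_\ell},&\quad \|G\|_{LE^*_{\rm low}}&=\|G\|_{B_1}+\sum_{\ell\ge0}\|r^{\frac32}G\|_{A_\ell},
\end{aligned}$$
and
$$\begin{aligned}
\|u\|_{LE}^2&=\int_{1/8}^4\|e^{-s\Lambda}u\|_{LE_{\rm low}}^2\frac{ds}s+\int_0^{1/2}s^{-\frac12}\|P_su\|_{LE_s}^2\frac{ds}s,\\
\|F\|_{LE^*}^2&=\int_{1/8}^4\|e^{-s\Lambda}F\|_{LE^*_{\rm low}}^2\frac{ds}s+\int_0^{1/2}s^{\frac12}\|P_sF\|_{LE^*_s}^2\frac{ds}s .
\end{aligned}$$
We write $LE_0$ and $LE_0^*$ for the same norms on functions of $x$ alone.

Let $W^k$ be the Sobolev space with norm $\|(1+\Lambda)^{k/2}v\|_{L^2}$. The space $LE^*$ consists of all $F\in L^2_tW^{-1}$ of finite norm. By Lemma 4.4 it contains the completion of $C_0^\infty$. A *solution* is any $u\in C_tL^2$ that satisfies (1.1) in the sense of distributions.

For a tensor $z$ put
$$[z]=\|z\|_{L^\infty}+\sum_{\ell\ge0}\|r^3z\|_{L^\infty(\mathbb R\times A_\ell)} .$$
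We always assume that
$$[b]+[\nabla b]+[V]\le N<\infty.\tag{1.2}$$

#### 1.1.1. Large lower order perturbations of $-\Delta$

**Theorem 1.1.** *Let $a=h^{-1}$ and let $b$ be real. There is $R_0=R_0(d,b,V)$ such that every solution with $F\in LE^*$ satisfies*
$$\|u\|_{LE}+\|u\|_{L^\infty L^2}\lesssim\|u_0\|_{L^2}+\|F\|_{LE^*}+\|u\|_{L^2(\mathbb R\times B_{R_0})}.\tag{1.3}$$

Suppose moreover that $b$ and $V$ are real and independent of $t$. Then $H$ is self-adjoint on $W^2$. Let $P_c=1_{[\rho^2,\infty)}(H)$.

**Definition 1.2.** A *threshold resonance* is a nonzero solution of $Hv=\rho^2v$ such that $\|v\|_{LE_0}<\infty$ and $\|r^{-1/2}(\partial_r+\rho)v\|_{L^2(A_j)}\to0$ as $j\to\infty$.

**Theorem 1.3.** *Let $a=h^{-1}$, and let $b,V$ be real and independent of $t$. If $H$ has no threshold resonance, then*
$$\|P_cu\|_{LE}\lesssim\|P_cu_0\|_{L^2}+\|P_cF\|_{LE^*}.$$

#### 1.1.2. Small nonstationary, nonsymmetric perturbations

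Write $\mathring a=a-h^{-1}$, and assume that
$$\text{at }r=0\text{, for each }t\text{, the tensor }\mathring a\text{ is a multiple of }h^{-1}.\tag{1.4}$$

**Theorem 1.4.** *There is $\varepsilon_0=\varepsilon_0(d,N)>0$ such that (1.3) holds, with $R_0=R_0(d,b,V)$, whenever (1.4) holds and*
$$[\mathring a]+[\nabla\mathring a]+\|\langle r\rangle^2\nabla^2\mathring a\|_{L^\infty}+[\operatorname{Im}b]+[\nabla\operatorname{Im}b]\le\varepsilon_0 .\tag{1.5}$$

**Theorem 1.5.** *Let $H_{\rm stat}$ be as in Theorem 1.3, with $P_c=1$. Let $H=H_{\rm stat}+H_{\rm pert}$, where the coefficients $\mathring a,b',V'$ of $H_{\rm pert}$ satisfy (1.4) and*
$$[\mathring a]+[\nabla\mathring a]+\|\langle r\rangle^2\nabla^2\mathring a\|_{L^\infty}+[b']+[\nabla b']+[V']\le\varepsilon_1 .$$
*If $\varepsilon_1$ is small in terms of $H_{\rm stat}$, then $\|u\|_{LE}\lesssim\|u_0\|_{L^2}+\|F\|_{LE^*}$.*

**Remark 1.6.** These theorems imply Theorems 1.5, 1.11, 1.15 and 1.16 of [LLOS], in that order. The hypotheses there involve up to four derivatives of $a$ and $b$, and they imply ours. In particular, their condition $a(dr,d\theta^j)|_{r=0}=0$ makes every direction at the origin an eigenvector of $a$, which gives (1.4).

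The analogues of Theorems 1.3 and 1.5 in [LLOS] use norms $\mathcal{LE}$ and $\mathcal{LE}^*$. These have weights $r^{\mp(3/2+\sigma)}$, $\sigma>0$, on $\{r\ge1\}$ at all frequencies. Hence $\|u\|_{\mathcal{LE}}\lesssim\|u\|_{LE}$ and $\|F\|_{LE^*}\lesssim\|F\|_{\mathcal{LE}^*}$. For the same reason, a resonance in our sense is also one in theirs.

### 1.2. History and related works

Local smoothing on $\mathbb R^d$ is due to Constantin–Saut [CS], Sjölin [Sj] and Vega [Ve]. The Euclidean model for the theorems above is the work of Marzuola–Metcalfe–Tataru [MMT]. On $\mathbb H^d$ the free equation was treated by Kaizuka [Kai]. See Borthwick–Marzuola [BM] and Germain–Léger [GL] for related bounds with potentials. We know of no proof of the theorems of [LLOS] other than the original one.

From [LLOS] we keep the following ideas:

- applying a radial first order multiplier to each heat flow projection;
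- using a Hardy inequality at low frequencies and dilating the multiplier at high frequencies;
- arguing by contradiction in the stationary case, as in [MMT];
- smoothing the solution in order to treat $H_{\rm pert}$.

Our other tools are also known. The profile $r/(r+R)$ comes from wave equations, where it appears in work of Sterbenz and Rodnianski [St] and Metcalfe–Sogge [MS]. The norms $X_\lambda$ below are of the Morrey–Campanato type used by Perthame–Vega [PV]. The derivative $\partial_r+\rho\coth r$ occurs in [LLOS] and in the local energy estimates of Dai–Wang [DW] for waves in dimensions $d\ge3$; we use a variant that is smooth at the origin. Conjugating heat flows and resolvents by weights goes back to Gaffney [Ga] and Combes–Thomas [CT]. Lemma 6.1 is a Rellich type theorem (compare [IS]), and its proof is Kato's [Kat], a version of which is also used in [LLOS].

### 1.3. Structure of the paper

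Section 2 sets up the norms and proves the multiplier inequality. Section 3 explains the scheme, and Section 4 treats the heat flow. Theorem 1.4, which contains Theorem 1.1, is proved in Section 5. Theorems 1.3 and 1.5 are proved in Section 6.

## 2. Preliminaries, function spaces and multipliers

### 2.1. Notation

From now on $I\ni0$ is a compact interval, and space-time norms are taken over $I$. No constant depends on $I$, so bounds on $\mathbb R$ follow by monotone convergence. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb H^d)$, and $\|\cdot\|_{t,x}$ for the norm of $L^2(I\times\mathbb H^d)$.

In Sections 2–5 we assume (1.2), (1.4) and (1.5) with $\varepsilon_0\le1/18$. Implicit constants there depend only on $d$ and $N$. Put
$$H_2=-\operatorname{div}(\mathring a\nabla\,\cdot\,),\qquad H_1=\tfrac1i(2\operatorname{Re}b\cdot\nabla+\operatorname{div}\operatorname{Re}b),$$
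$$H_0=-\Delta+H_2+H_1,\qquad L=-i\partial_t+H_0 .$$
Then $H_0$ is symmetric, and
$$Hu=H_0u+2\operatorname{div}(u\operatorname{Im}b)+\tilde Vu,\qquad \tilde V=V-\operatorname{div}\operatorname{Im}b.\tag{2.1}$$

### 2.2. Factorization of the Laplacian

Let $\psi=\rho\log\cosh r$ and
$$Dv=e^{-\psi}\nabla(e^\psi v)=\nabla v+\rho\tanh r\;v\,\nabla r .$$
For a real symmetric tensor $c$,
$$-\operatorname{div}(c\nabla v)=D^*cDv+\big(\operatorname{div}(c\nabla\psi)-c(\nabla\psi,\nabla\psi)\big)v .$$
We have $\Delta\psi-|\nabla\psi|^2=\rho^2+q$, where $q=\rho(\rho+1)\cosh^{-2}r$. Therefore
$$\Lambda=D^*D+q,\qquad -\Delta+H_2=\rho^2+D^*aD+U,\qquad |U|\lesssim q+|\mathring a|+|\nabla\mathring a|.\tag{2.2}$$
In particular $\|Dv\|\le\|\Lambda^{1/2}v\|$.

The map $v\mapsto\tilde v=e^\psi v$ is unitary onto $L^2(d\mu)$, where $d\mu=\tanh^{2\rho}r\,dr\,d\theta$. It turns $D$ into $\nabla$. The divergence with respect to $\mu$ satisfies
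$$\operatorname{div}_\mu Z=\operatorname{div}Z-2Z\cdot\nabla\psi,\qquad \operatorname{div}_\mu(g(r)\partial_r)=g'+\frac{2\rho\,g}{\sinh r\cosh r}.$$

### 2.3. Auxiliary function spaces

For $R>0$ let $r_R=r+R$ and $\omega_R=R^{1/2}/r_R$. For $0<\lambda\le1$ define
$$\|v\|_{X_\lambda}=\sup_{R\ge\lambda}\|\omega_Rv\|_{t,x},\qquad \|v\|_{Y_\lambda}=\sup_{R\ge\lambda}\|\omega_Rv/r_R\|_{t,x}.$$
Let $\|G\|_{X_\lambda^*}$ be the supremum of $\iint|G||v|$ over $\|v\|_{X_\lambda}\le1$, and define $Y_1^*$ in the same way. Summation over dyadic annuli gives
$$\|v\|_{X_\lambda}\simeq\sup_{R\ge\lambda}R^{-\frac12}\|v\|_{L^2(I\times B_R)},\qquad \|v\|_{Y_\lambda}\simeq\sup_{R\ge\lambda}R^{-\frac32}\|v\|_{L^2(I\times B_R)}\simeq\|v/r_\lambda\|_{X_\lambda}.$$
Thus $X_{\sqrt s},X^*_{\sqrt s},Y_1,Y_1^*$ are uniformly equivalent to $LE_s,LE_s^*,LE_{\rm low},LE_{\rm low}^*$. For $\lambda\le\lambda'$ the definition gives
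$$\begin{gathered}\|v\|_{X_{\lambda'}}\le\|v\|_{X_\lambda}\le(\lambda'/\lambda)^{\frac12}\|v\|_{X_{\lambda'}},\\ \lambda^{\frac12}\|v/r_\lambda\|_{t,x}\le\|v\|_{X_\lambda}\le\lambda^{-\frac12}\|v\|_{t,x}.\end{gathered}\tag{2.3}$$

One weight will carry all lower order errors. Let $\mathfrak c=|\mathring a|+|\nabla\mathring a|+|b|+|\nabla b|+|V|$, and set
$$c_0=1+\sup_{\mathbb R\times B_2}\mathfrak c,\qquad c_\ell=2^{3\ell}\sup_{\mathbb R\times A_\ell}\mathfrak c\quad(\ell\ge1),\qquad m^2=\sum_{\ell\ge0}\frac{c_\ell\,2^\ell}{(\langle r\rangle+2^\ell)^4}.$$
Then $\sum c_\ell\lesssim1$ and
$$\mathfrak c+\langle r\rangle^{-4}\lesssim m^2\lesssim\langle r\rangle^{-3}.$$
The $\ell$-th term of $m^2$ is at most $c_\ell\,\omega_{2^\ell}^2/r_{2^\ell}^2$. Hence
$$\begin{gathered}\|mv\|_{t,x}\lesssim\|v\|_{Y_1}\lesssim\|\langle r\rangle^{-1}v\|_{t,x}\lesssim\|v\|_{X_\lambda},\\ \|G\|_{X_\lambda^*}\lesssim\|\langle r\rangle G\|_{t,x}\lesssim\|G\|_{Y_1^*}\lesssim\|G/m\|_{t,x},\end{gathered}\tag{2.4}$$
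where the second line is dual to the first. On $\{r\ge R\}$ the $\ell$-th term is also at most $16c_\ell(2^\ell/R)\,\omega_R^2/r_R^2$. So for $R\ge1$,
$$\|1_{r\ge R}\,mv\|_{t,x}^2\le16\sum_{\ell\ge0}c_\ell\min(1,2^\ell/R)\,\|v\|_{Y_1}^2 .\tag{2.5}$$
The sum tends to zero as $R\to\infty$.

### 2.4. The main multiplier inequality

For $R>0$ let $\beta=r/r_R$, so that $\beta'=\omega_R^2$. Put $Z=\beta\partial_r$ and
$$Q_Rv=Z\cdot Dv+\tfrac12\phi v,\qquad \phi=\operatorname{div}_\mu Z=\omega_R^2+\frac{4\rho r}{r_R\sinh2r}.$$
The operator $Q_R$ is skew-symmetric, and $0\le\phi\le d/r_R$. Thus $\langle v,Q_Rv\rangle$ is imaginary, and
$$|\langle v,Q_Rv\rangle|\le\|v\|\|Dv\|,\qquad |Q_Rv|\lesssim\beta|Dv|+|v|/r_R.\tag{2.6}$$
Errors will be measured by
$$E_R(v)=\int m^2\vartheta_R\,|v|\Big(|Dv|+|v|+\frac{|v|}{r_R}\Big),\qquad \vartheta_R=\frac{1+r}{r_R}+\frac1{r_R^2}.$$
By (2.6), $\int m^2|v||Q_Rv|\lesssim E_R(v)$.

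**Lemma 2.1.** *For all $R>0$ and $v\in W^2$,*
$$\tfrac1{12}\big(\|\omega_RDv\|^2+\|\omega_Rv/r_R\|^2\big)\le\operatorname{Re}\langle H_0v,Q_Rv\rangle+C\varepsilon_0\|\langle r\rangle^{-1}Dv\|^2+CE_R(v).$$
*The term with $\varepsilon_0$ is absent if $\mathring a=0$.*

*Proof.* By density, take $v\in C_0^\infty$. Write $\alpha=\|\omega_RDv\|$ and $\eta=\|\omega_Rv/r_R\|$.

*Step 1: A Hardy inequality.* Let $g=Rr_R^{-3}\tanh r$. Then
$$-\operatorname{div}_\mu(g\partial_r)=\frac{3R\tanh r}{r_R^4}-\frac{d\,R}{r_R^3\cosh^2r}\ge\frac{3\omega_R^2}{r_R^2}-\frac{Cm^2\vartheta_R}{r_R}.$$
Integrate against $|\tilde v|^2d\mu$, integrate by parts, and use $g\le\omega_R^2/r_R$. This gives $3\eta^2\le2\alpha\eta+CE_R(v)$, and so
$$\eta^2\le\tfrac12\alpha^2+CE_R(v).\tag{2.7}$$

*Step 2: The principal part.* Expand $\operatorname{Re}\int a\big(\nabla\bar{\tilde v},\nabla(Z\tilde v+\frac12\phi\tilde v)\big)d\mu$. The part containing second derivatives of $\tilde v$ has integrand
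$$\tfrac12Z\big(a(\nabla\bar{\tilde v},\nabla\tilde v)\big)-\tfrac12(\nabla_Za)(\nabla\bar{\tilde v},\nabla\tilde v).$$
After integration by parts, its first term cancels $\frac12\phi\,a(\nabla\bar{\tilde v},\nabla\tilde v)$. With $S=\nabla Z$ we obtain
$$\operatorname{Re}\langle D^*aDv,Q_Rv\rangle=\operatorname{Re}\int\Big(a(\overline{Dv},S\,Dv)-\tfrac12(\nabla_Za)(\overline{Dv},Dv)+\tfrac12a(\overline{Dv},\nabla\phi)\,v\Big).\tag{2.8}$$

Here $S=\omega_R^2\,\mathrm{Id}+\gamma\Pi$, where $\Pi$ projects onto the angular directions and $\gamma=\beta\coth r-\beta'\in[0,\coth r]$. Parallel transport along rays preserves the splitting into radial and angular directions. By (1.4) and (1.5), the mixed components of $a$ are therefore $O(\varepsilon_0\langle r\rangle^{-2}\tanh r)$. The angular block of $a$ is positive, so
$$\operatorname{Re}a(\bar\xi,S\xi)\ge\big((1-\varepsilon_0)\omega_R^2-C\varepsilon_0\langle r\rangle^{-2}\big)|\xi|^2 .$$
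Also $|\nabla_Za|\lesssim\varepsilon_0\langle r\rangle^{-2}$ and $\frac12\phi'=-\omega_R^2/r_R+O(m^2\vartheta_R)$. Up to the errors allowed in the lemma, (2.8) is thus at least
$$\begin{aligned}(1-\varepsilon_0)\alpha^2-(1+\varepsilon_0)\alpha\eta&\ge\tfrac12(\alpha^2-\eta^2)-\tfrac1{12}(\alpha^2+\eta^2)\\&=\tfrac1{12}(\alpha^2+\eta^2)+\tfrac23\big(\tfrac12\alpha^2-\eta^2\big).\end{aligned}$$
By (2.7), the last term is at least $-CE_R(v)$.

*Step 3: Lower order terms.* In (2.2), the constant $\rho^2$ contributes zero, and $U=O(m^2)$ contributes $O(E_R(v))$. Write $b$ for $\operatorname{Re}b$ in this step. On $\tilde v$, the operator $H_1$ acts as $-i(2b\cdot\nabla+\operatorname{div}_\mu b)$. Hence
$$\operatorname{Re}\langle H_1v,Q_Rv\rangle=2\operatorname{Im}\int(b\cdot\nabla\tilde v)(Z\cdot\nabla\bar{\tilde v})\,d\mu+O(E_R(v)).$$
Integrate by parts in this integral and in its conjugate, and subtract:
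$$2i\operatorname{Im}\int(b\cdot\nabla\tilde v)(Z\cdot\nabla\bar{\tilde v})\,d\mu=-\int\tilde v\,\big([b,Z]+(\operatorname{div}_\mu b)Z-\phi b\big)\cdot\nabla\bar{\tilde v}\,d\mu .$$
Since $|Z|+|\nabla Z|+\phi\lesssim\vartheta_R$, this is $O(E_R(v))$. ∎

## 3. Overview of the scheme

We apply Lemma 2.1 to $e^{-s\Lambda}u$ and to $P_su$. In both cases it bounds $Dv$ with the sharp weight. The supremum over the single parameter $R$ replaces the two families of multipliers in [LLOS], which are indexed by slowly varying sequences.

A bound for $DP_su$ must then be turned into one for $P_su$. This follows from the identity
$$P_s=\tfrac12P_{2s}+(1-e^{-s\Lambda})P_s.\tag{3.1}$$
In our norms the first term comes with a factor $2^{-1/2}$ and can be absorbed. The second is controlled by $s^{1/2}DP_su$, because $\Lambda=D^*D+q$. For $s\simeq1$ the same factorization bounds $P_{2s}u$ by $De^{-s\Lambda}u$. These two facts replace the averaging argument and the transitioning estimate of [LLOS, §§6–7].

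Since all our weights vary slowly, the heat flow needs no estimates between pairs of annuli. The four lemmas of the next section replace [LLOS, §4].

In the stationary case we let $R\to\infty$ in Lemma 2.1. This gives the required decay at every energy, including the threshold, without an outgoing radiation condition.

## 4. Regularity theory of the heat flow

### 4.1. Weighted parabolic regularity

Call a smooth $w>0$ *admissible* if $w$ or $1/w$ is bounded, and $|\nabla^jw|\le C_jw$ for all $j$. The covariant derivatives of $\langle r\rangle$ of positive order are bounded. So the weights
$$m,\qquad \langle r\rangle^{-1},\qquad \frac{R^{1/2}}{\langle r\rangle+R}\simeq\omega_R\quad(R\ge1)$$
and their reciprocals are admissible, with uniform constants $C_j$.

Put $\|v\|_{W^k_w}=\|wv\|_{W^k}$. For $k\ge0$ this is equivalent to $\sum_{j\le k}\|w\nabla^jv\|$, by elliptic regularity. The dual of $W^k_w$ is $W^{-k}_{1/w}$.

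**Lemma 4.1.** *Let $w$ be admissible, and let $-2\le k\le l\le2$ be integers.*

*(a) There is $M$, depending only on $d$ and the $C_j$, such that for $l\le k+2$, $|\arg\zeta|\ge\pi/4$ and $|\zeta|\ge M$,*
$$\|(\Lambda-\zeta)^{-1}\|_{W_w^k\to W_w^l}\lesssim|\zeta|^{\frac{l-k}2-1}.$$

*(b) If $\Phi(y)=p(y)e^{-y}$ with $p$ a polynomial, and $0<s\le4$, then*
$$\|\Phi(s\Lambda)\|_{W^k_w\to W^l_w}\lesssim s^{\frac{k-l}2}.$$

*Proof.* For $w=1$, (a) is the spectral theorem. In general $w\Lambda w^{-1}=\Lambda+E$, where $E$ is of first order with coefficients in $C_b^\infty$. Thus $E(\Lambda-\zeta)^{-1}$ has norm $O(|\zeta|^{-1/2})$ on $W^k$. A Neumann series gives the stated bound for $(\Lambda+E-\zeta)^{-1}$. This operator agrees with $w(\Lambda-\zeta)^{-1}w^{-1}$ on $C_0^\infty$, because one of $w^{\pm1}$ preserves the Sobolev spaces. This proves (a).

For (b), let $\Gamma_s=\{s^{-1}(|y|+iy-6M):y\in\mathbb R\}$, suitably oriented. Then
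$$\Phi(s\Lambda)=\frac1{2\pi i}\int_{\Gamma_s}\Phi(s\zeta)(\Lambda-\zeta)^{-1}d\zeta,\qquad \int_{\Gamma_s}|\Phi(s\zeta)||\zeta|^{\nu-1}|d\zeta|\lesssim_\nu s^{-\nu}.\tag{4.1}$$
This proves (b) when $l\le k+2$. Otherwise split off a factor $e^{-s\Lambda/2}$. ∎

Only one estimate is needed at the spatial scale $\sqrt s$.

**Lemma 4.2.** *For $0<s\le1$ and $v\in L^2_tW^2$,*
$$\|(1-e^{-s\Lambda})v\|_{X_{\sqrt s}}\lesssim s^{\frac12}\|Dv\|_{X_{\sqrt s}}+s^{\frac34}\|mv\|_{t,x}.$$

*Proof.* Fix $t$ and $R\ge\sqrt s$. Write $\omega=\omega_R$, so that $|\nabla\omega|\le s^{-1/2}\omega$. The function $y(\sigma)=(1-e^{-\sigma\Lambda})v$ solves $y'=(D^*D+q)(v-y)$ with $y(0)=0$. Pair this equation with $\omega^2y$ and use $q\ge0$:
$$\begin{aligned}\tfrac12\partial_\sigma\|\omega y\|^2&\le-\|\omega Dy\|^2+\|\omega Dv\|\|\omega Dy\|+2s^{-\frac12}(\|\omega Dv\|+\|\omega Dy\|)\|\omega y\|+\|\omega qv\|\|\omega y\|\\&\le C\big(\|\omega Dv\|^2+s\|\omega qv\|^2+s^{-1}\|\omega y\|^2\big).\end{aligned}$$
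By Gronwall's inequality, $\|\omega y(s)\|^2\lesssim s\|\omega Dv\|^2+s^2\|\omega qv\|^2$. Now use $\omega q\lesssim s^{-1/4}m$, integrate in $t$, and take the supremum in $R$. ∎

### 4.2. Estimates to commute $P_s$ with $H$

Define
$$T_su=[H_2,P_s]u-2P_s\operatorname{div}(u\operatorname{Im}b).$$

**Lemma 4.3.** *Let $0<s\le1$ and $n=\langle r\rangle^{-1}$. Then*
$$\|[H_1,P_s]\|_{W^0_m\to W^0_{1/m}}+\|T_s\|_{W^2_m\to W^0_{1/m}}\lesssim1,$$
$$\|T_s\|_{W^k_n\to W^0_{1/n}}\lesssim\varepsilon_0\,s^{\frac{k-1}2}\qquad(k=\pm1).$$

*Proof.* Lemma 4.1(b), applied to each product separately, handles $T_s$ on $W^2_m$ and the zeroth order part of $H_1$. It also handles the term with $\operatorname{Im}b$, since multiplication by $\operatorname{Im}b$ maps $W_n^{k}$ to $W^{k}_{1/n}$ with norm $O(\varepsilon_0)$ for $k=\pm1$.

For the remaining terms we use
$$[K,(\Lambda-\zeta)^{-1}]=(\Lambda-\zeta)^{-1}[\Lambda,K](\Lambda-\zeta)^{-1}.\tag{4.2}$$
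By (4.1), a bound $O(|\zeta|^{\nu-1})$ for (4.2) gives a bound $O(s^{-\nu})$ for $[K,P_s]$.

On $\mathbb H^d$ the Ricci identity reads $\nabla^j\nabla_j\nabla v=\nabla(\Delta-2\rho)v$. Write $b$ for $\operatorname{Re}b$. This identity and its adjoint give
$$\begin{aligned}
[\Delta,b\cdot\nabla]v&=\nabla^j\big((\nabla_jb^i)\nabla_iv\big)+\big((\nabla^jb^i)\nabla_j\nabla_iv-2\rho\,b\cdot\nabla v\big),\\
[\Delta,H_2]v&=-\operatorname{div}\big(2(\nabla^j\mathring a)\nabla_j\nabla v+(\nabla^j\nabla_j\mathring a)\nabla v\big).
\end{aligned}$$
The first commutator is the sum of a bounded operator $W^1_m\to W^{-1}_{1/m}$ and a bounded operator $W^2_m\to W^0_{1/m}$. By Lemma 4.1(a), each contributes $O(|\zeta|^{-1})$ to (4.2).

The second maps $W^2_n\to W^{-1}_{1/n}$ with norm $O(\varepsilon_0)$. Being skew-symmetric, it also maps $W^1_n\to W^{-2}_{1/n}$ with that norm. Hence (4.2) is $O(\varepsilon_0|\zeta|^{-1})$ from $W^1_n$ to $W^0_{1/n}$, and $O(\varepsilon_0)$ from $W^{-1}_n$ to $W^0_{1/n}$. ∎

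### 4.3. Embeddings of the local smoothing spaces

Differentiating in $s$ verifies the Calderón reproducing formula
$$1=4\int_0^sP_\sigma^2\,\frac{d\sigma}\sigma+(1+2s\Lambda)e^{-2s\Lambda}.\tag{4.3}$$
The integral converges strongly on each $W^k$.

**Lemma 4.4.** *For $u\in L^2_{t,x}$ and $0<s\le\frac12$,*
$$\|(1-e^{-s\Lambda})u\|_{X_1}\lesssim s^{\frac14}\|u\|_{LE},\qquad\|u\|_{Y_1}\lesssim\|u\|_{LE}.\tag{4.4}$$
*For $F\in L^2_tW^{-1}$ and $u\in L^2_tW^1$,*
$$\|F\|_{L_t^2W^{-1}}\lesssim\|F\|_{LE^*}\lesssim\|F/m\|_{t,x},\qquad\Big|\int_I\langle u,F\rangle\,dt\Big|\lesssim\|u\|_{LE}\|F\|_{LE^*}.\tag{4.5}$$

*Proof.* The first bound is Cauchy–Schwarz applied to $1-e^{-s\Lambda}=\int_0^sP_\sigma\frac{d\sigma}\sigma$. The second follows by adding $e^{-s\Lambda}u$ and averaging over $s\in[\frac18,\frac12]$.

By (2.3), $s^{1/4}\|G\|_{t,x}\le\|G\|_{X^*_{\sqrt s}}$. With the spectral theorem this gives the lower bound for $\|F\|_{LE^*}$. The upper bound follows from (2.4) and Lemma 4.1(b). Finally, by (4.3),
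$$\langle u,F\rangle=4\int_0^s\langle P_\sigma u,P_\sigma F\rangle\frac{d\sigma}\sigma+\langle e^{-s\Lambda}u+2P_su,e^{-s\Lambda}F\rangle .$$
Integrate in $t$, average over $s\in[\frac18,\frac12]$, and use $\|P_su\|_{Y_1}\lesssim\|P_su\|_{X_{\sqrt s}}$. ∎

## 5. Smoothing for low and high frequencies: proof of Theorems 1.1 and 1.4

Since $H_0$ is symmetric, every $v\in H^1(I;W^2)$ satisfies
$$\sup_I\|v\|^2\le\|v(0)\|^2+2\iint|Lv||v| .\tag{5.1}$$

**Proposition 5.1.** *If $\varepsilon_0$ is small, then for such $v$ and $0<\lambda\le1$,*
$$\|Dv\|_{X_\lambda}+\|v\|_{Y_\lambda}\lesssim\sup_I(\|v\|\|Dv\|)^{\frac12}+\|Lv\|_{X_\lambda^*}+\mathcal R_\lambda(v).$$
*Here $\mathcal R_\lambda(v)=\lambda^{-1}\|v\|_{X_\lambda}$ for $\lambda<1$, and $\mathcal R_1(v)=\|mv\|_{t,x}$.*

*Proof.* Let $\mathcal S<\infty$ denote the left side, and let $R\ge\lambda$. By skew-symmetry of $Q_R$,
$$\operatorname{Re}\langle H_0v,Q_Rv\rangle=\operatorname{Re}\langle Lv,Q_Rv\rangle-\tfrac12\partial_t\operatorname{Im}\langle v,Q_Rv\rangle .$$
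By (2.6), the integral of this over $I$ is $O\big(\|Lv\|_{X_\lambda^*}\mathcal S+\sup_I\|v\|\|Dv\|\big)$.

Since $m^2\vartheta_R\lesssim\langle r\rangle^{-1}r_\lambda^{-2}$, (2.3) gives
$$\int_IE_R(v)\,dt\lesssim\iint\frac{|v|}{r_\lambda}\cdot\frac{|Dv|+|v|/r_\lambda}{r_\lambda}\lesssim\lambda^{-1}\|v\|_{X_\lambda}\mathcal S .$$
If $\lambda=1$, then $\vartheta_R\le2$, and (2.4) gives instead the bound $\|mv\|_{t,x}\mathcal S$.

Integrate Lemma 2.1 over $I$ and take the supremum in $R$. The term with $\varepsilon_0$ is $O(\varepsilon_0\mathcal S^2)$ by (2.4), so it can be absorbed. ∎

*Proof of Theorem 1.4.* Let $u$ be a solution on $I$. We first show that
$$\|u\|_{LE}+\|u\|_{L^\infty L^2}\lesssim\mathcal D:=\|u_0\|+\|F\|_{LE^*}+\|mu\|_{t,x}.\tag{5.2}$$
As $\partial_tu\in L^2_tW^{-2}$, both $P_su$ and $e^{-s\Lambda}u$ belong to $H^1(I;W^2)$. For $0<s\le1$ put
$$e(s)=\sup_I\|P_su\|,\qquad f(s)=s^{-\frac14}\|P_su\|_{X_{\sqrt s}},\qquad g(s)=s^{\frac14}\|LP_su\|_{X^*_{\sqrt s}} .$$
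We do not yet know that $\|u\|_{LE}$ is finite. We therefore fix $0<\delta<\frac1{64}$ and use the truncated norm
$$|f|_\delta^2=\int_0^{1/2}\min(1,s/\delta)\,f(s)^2\,\frac{ds}s .$$
By (2.3), $f(s)\le s^{-1/2}\|P_su\|_{t,x}$, so $|f|_\delta<\infty$ by (4.3). All constants below are independent of $\delta$.

*Step 1: The source and the mass.* By (2.1),
$$LP_su=P_sF+T_su+[H_1,P_s]u-P_s\tilde Vu .$$
By Lemmas 4.1 and 4.3 and (2.4), the last two terms are $O(\|mu\|_{t,x})$ in $X^*_{\sqrt s}$.

In $T_su$, expand $u$ by (4.3) with upper limit $\frac12$. The term $T_s(1+\Lambda)e^{-\Lambda}u$ is again $O(\|mu\|_{t,x})$. The operator $P_\sigma=\sigma\Lambda e^{-\sigma\Lambda}$ maps $W^0_n$ to $W^{\pm1}_n$ with norm $O(\sigma^{\mp1/2})$. So Lemma 4.3 gives
$$\|T_sP_\sigma\|_{W^0_n\to W^0_{1/n}}\lesssim\varepsilon_0\min\big(\sigma^{-\frac12},\sigma^{\frac12}s^{-1}\big).$$
Since $\|nP_\sigma u\|_{t,x}\lesssim\sigma^{1/4}f(\sigma)$, we conclude that
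$$g(s)\lesssim s^{\frac14}\big(\|P_sF\|_{X^*_{\sqrt s}}+\|mu\|_{t,x}\big)+\varepsilon_0\int_0^{1/2}\min\Big(\big(\tfrac s\sigma\big)^{\frac14},\big(\tfrac\sigma s\big)^{\frac34}\Big)f(\sigma)\frac{d\sigma}\sigma .$$
The truncation costs at most a factor $\max(1,s/\sigma)^{1/2}$, which leaves the integrable kernel $\min(s/\sigma,\sigma/s)^{1/4}$. Also, (5.1) gives $e(s)^2\le\|P_su_0\|^2+2f(s)g(s)$. Therefore
$$|g|_\delta\lesssim\mathcal D+\varepsilon_0|f|_\delta,\qquad |e|_\delta^2\lesssim\mathcal D^2+|f|_\delta|g|_\delta .\tag{5.3}$$

*Step 2: Low frequencies.* For $\frac18\le s\le4$ let
$$v=e^{-s\Lambda}u,\qquad f_0(s)=\|Dv\|_{X_1}+\|v\|_{Y_1}+\sup_I\|v\| .$$
We have
$$Lv=e^{-s\Lambda}F+(H_0+\Delta)v-e^{-s\Lambda}(H+\Delta)u .$$
The operators $H_0+\Delta$ and $(H+\Delta)^*$ map $W^2_m$ to $W^0_{1/m}$. By Lemma 4.1(b) and (2.4),
$$\|Lv\|_{X_1^*}\lesssim\|Lv\|_{Y_1^*}\lesssim\|e^{-s\Lambda}F\|_{Y_1^*}+\|mu\|_{t,x}.$$
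Moreover $\|Dv\|\le\|v\|+\|\Lambda v\|\lesssim\|v\|+e(s/8)$. Proposition 5.1 with $\lambda=1$ and (5.1) now give
$$f_0(s)^2\lesssim\|u_0\|^2+\|Lv\|_{Y_1^*}f_0(s)+e(s/8)^2+\|Lv\|_{Y_1^*}^2+\|mu\|^2_{t,x}.$$
Hence
$$\int_{1/8}^4f_0(s)^2\,\frac{ds}s\lesssim\mathcal D^2+|e|_\delta^2 .\tag{5.4}$$

For $\frac14\le s\le\frac12$, write $P_{2s}u=2se^{-s\Lambda}(D^*Dv+qv)$. Apply Lemma 4.1(b) from $W^{-1}_w$ to $W^0_w$, with $w\simeq\omega_R$ and $R\ge1$. This yields
$$f(2s)\lesssim\|Dv\|_{X_1}+\|qv\|_{X_1}\lesssim f_0(s).\tag{5.5}$$

*Step 3: High frequencies.* For $s\le\frac12$ let $v=P_su$. By (2.3),
$$\tfrac12s^{-1/4}\|P_{2s}u\|_{X_{\sqrt s}}\le2^{-1/2}f(2s).$$
So (3.1) and Lemma 4.2 give
$$f(s)\le2^{-\frac12}f(2s)+Cs^{\frac14}\|Dv\|_{X_{\sqrt s}}+Cs^{\frac12}\|mu\|_{t,x}.\tag{5.6}$$

Let $K\ge1$, and apply Proposition 5.1 with $\lambda=\min(1,K\sqrt s)$. Since $v=2e^{-s\Lambda/2}P_{s/2}u$, we have $\|v\|\|Dv\|\lesssim s^{-1/2}e(s/2)^2$. Passing between the scales $\sqrt s$ and $\lambda$ costs at most $K^{1/2}$, in $X$ and in $X^*$. Thus
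$$s^{\frac14}\|Dv\|_{X_{\sqrt s}}\le CK^{-\frac12}f(s)+CK\big(e(s/2)+g(s)+s^{\frac14}\|mu\|_{t,x}\big),$$
with $C$ independent of $K$.

Insert this in (5.6), and fix $K$ so that $f(s)$ appears on the right with coefficient at most $\frac18$. Then take the norm $|\cdot|_\delta$. The truncating weight is nondecreasing, so (5.4) and (5.5) give
$$|f(2\,\cdot)|_\delta\le|f|_\delta+C(\mathcal D+|e|_\delta).$$
Also $|e(\cdot/2)|_\delta\le\sqrt2\,|e|_\delta$. Since $2^{-1/2}+\frac18<1$, we obtain
$$|f|_\delta\lesssim\mathcal D+|e|_\delta+|g|_\delta .$$

*Step 4: Conclusion.* Combining the last bound with (5.3) gives
$$|f|_\delta\lesssim\mathcal D+|g|_\delta\lesssim\mathcal D+\varepsilon_0|f|_\delta .$$
For small $\varepsilon_0$ it follows that $|f|_\delta+|e|_\delta\lesssim\mathcal D$. Let $\delta\to0$ and recall (5.4). This bounds $\|u\|_{LE}$, and by (4.3) it also bounds $\|u\|_{L^\infty L^2}$. So (5.2) holds.

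It remains to localize the error. In the sum in (2.5), the contribution of $\mathring a$ is $O(\varepsilon_0)$. The rest tends to zero as $R\to\infty$, at a rate depending only on $b$ and $V$. By (4.4),
$$\|mu\|_{t,x}\lesssim\|u\|_{L^2(I\times B_R)}+(\varepsilon_0+o(1))^{1/2}\|u\|_{LE}.$$
For $\varepsilon_0$ small and $R=R_0(d,b,V)$ large, the last term is absorbed in (5.2). ∎

## 6. The stationary, symmetric case and its perturbations

In §§6.1–6.3, $H$ is as in Theorem 1.3, and constants may depend on $H$. The norm inequalities of Sections 2 and 4 apply to functions of $x$ alone by taking $I=[0,1]$.

### 6.1. Absence of embedded resonances

We use the classical unique continuation theorem [Hö, Theorem 17.2.6]. In the form we need, it says that if $v\in W^2_{\rm loc}$ satisfies $|\Delta v|\le C(|v|+|\nabla v|)$ on a connected Riemannian manifold and vanishes on a nonempty open set, then $v=0$.

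**Lemma 6.1.** *Let $\kappa>0$. Suppose that $v\in W^2_{\rm loc}$ solves $Hv=(\rho^2+\kappa^2)v$, and that $\int_{B_R}(|v|^2+|\nabla v|^2)=o(R)$ as $R\to\infty$. Then $v=0$.*

*Proof.* Regard $y=(\sinh r)^\rho v$ as a function of $r\ge1$ with values in $L^2(\mathbb S^{d-1})$. Denote the norm and inner product of that space by $|\cdot|$ and $(\cdot,\cdot)$. Let $\Omega=(\sinh r)^{-1}(-\Delta_{\mathbb S^{d-1}})^{1/2}$. Then $\int_1^R(|y|^2+|y'|^2)\,dr=o(R)$, and
$$y''+\kappa^2y-\Omega^2y=G,\qquad |G|\lesssim r^{-3}(|y|+|y'|+|\Omega y|).$$

Let $\mathcal E=|y'|^2+\kappa^2|y|^2-|\Omega y|^2$. Then $\mathcal E'=2\coth r\,|\Omega y|^2+2\operatorname{Re}(G,y')$. So for large $r$,
$$\big((1-r^{-1})\mathcal E\big)'\ge r^{-2}(|y'|^2+\kappa^2|y|^2)+\tfrac12|\Omega y|^2-2|G||y'|\ge0 .$$
If $\mathcal E$ were positive at one such $r$, it would stay above a positive constant, contradicting the $o(R)$ bound. Hence $\mathcal E\le0$ for all large $r$.

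Next let $y_k=r^ky$ and
$$\mathcal E_k=|y_k'|^2-|\Omega y_k|^2+\Big(\kappa^2-\frac1r+\frac{k(k+1)}{r^2}\Big)|y_k|^2 .$$
From $r^ky''=y_k''-\frac{2k}ry_k'+\frac{k(k+1)}{r^2}y_k$ we compute
$$\begin{aligned}r^{-2}(r^3\mathcal E_k)'={}&(4k+3)|y_k'|^2+(2r\coth r-3)|\Omega y_k|^2\\&+\Big(3\kappa^2-\frac2r+\frac{k(k+1)}{r^2}\Big)|y_k|^2+2\operatorname{Re}(r^{k+1}G-y_k,y_k').\end{aligned}$$
The last term has modulus at most
$$4k|y_k'|^2+\frac Ck\big((1+k^2r^{-2})|y_k|^2+|y_k'|^2+|\Omega y_k|^2\big).$$
So there are $r_0$ and $k_0$ such that $r^3\mathcal E_k$ is nondecreasing on $[r_0,\infty)$ for every $k\ge k_0$.

Suppose that $y(r_1)\ne0$ for some $r_1\ge r_0$. Fix $k\ge k_0$ so large that $\mathcal E_k(r_1)>0$. Then for $r\ge r_1$,
$$0<r^{-2k}\mathcal E_k=\mathcal E+\frac kr(|y|^2)'+\Big(\frac{k(2k+1)}{r^2}-\frac1r\Big)|y|^2 .$$
Hence $(|y|^2)'>0$ for all large $r$, which again contradicts the $o(R)$ bound. So $v$ vanishes for $r\ge r_0$, and unique continuation finishes the proof. ∎

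### 6.2. The resolvent bound

**Proposition 6.2.** *For real $\chi\in C_0^\infty$ there is $\delta>0$ such that*
$$\|(H-z)^{-1}\chi g\|_{LE_0}\lesssim\|g\|\qquad\text{whenever }\operatorname{Re}z\ge\rho^2-\delta\text{ and }\operatorname{Im}z\ne0 .$$

*Proof.* Let $v\in W^2$ and $\pm\operatorname{Im}z>0$. Apply (5.2) to $e^{-izt}v$ on $I=\pm[0,T]$. Divide by $\|e^{-izt}\|_{L^2(I)}$ and let $T\to\infty$. With (4.5) this gives
$$\|v\|_{LE_0}\lesssim\|m^{-1}(H-z)v\|+\|mv\| .\tag{6.1}$$

Suppose the proposition fails. Then there are nonreal $z_j$ with $\operatorname{Re}z_j\ge\rho^2-1/j$, and $v_j\in W^2$ with $\|v_j\|_{LE_0}=1$, such that $g_j=(H-z_j)v_j$ is supported in $\operatorname{supp}\chi$ and $\|g_j\|\to0$. By (6.1), $\|mv_j\|\gtrsim1$ for large $j$.

*Step 1: Compactness.* By (2.5) and (4.4), the $mv_j$ have uniformly small tails in $L^2$. They also lie within $O(s^{1/4})$ of the functions $me^{-s\Lambda}v_j$, which are bounded in $W^1$ for each $s$. So along a subsequence $mv_j\to mv\ne0$ in $L^2$. By Lemma 4.1(b) and Fatou's lemma, $\|v\|_{LE_0}\le1$.

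The $z_j$ are bounded, since otherwise $v_j=(Hv_j-g_j)/z_j\to0$ in distributions along a subsequence. We may thus assume $z_j\to z$. Next,
$$|\operatorname{Im}z_j|\,\|v_j\|^2=|\operatorname{Im}\langle g_j,v_j\rangle|\to0 .\tag{6.2}$$
As $\|v_j\|\gtrsim1$, it follows that $z=\rho^2+\kappa^2$ with $\kappa\ge0$. Also $Hv=zv$.

By elliptic regularity, $\|Dv_j\|\lesssim\|v_j\|$ and $v_j$ is bounded in $W^2_m$. Hence $v_j\to v$ in $W^1_m$.

*Step 2: Decay.* Fix $R\ge1$. Since $H_0v_j=z_jv_j+g_j-Vv_j$, (2.6) and (6.2) give
$$|\operatorname{Re}\langle H_0v_j,Q_Rv_j\rangle|\le o(1)+CE_R(v_j).$$
In the limit, Lemma 2.1 yields $\|\omega_RDv\|^2\lesssim E_R(v)$.

Now let $R\to\infty$. We have $\vartheta_R\le2$, and $\vartheta_R\to0$ pointwise. By dominated convergence $E_R(v)\to0$, so
$$\|Dv\|_{L^2(B_R)}^2=o(R).\tag{6.3}$$

*Step 3: Contradiction.* The function $(\partial_r+\rho)v$ differs from the radial component of $Dv$ by $\rho(1-\tanh r)v\in L^2$. If $\kappa=0$, then (6.3) shows that $v$ is a threshold resonance, which is excluded.

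If $\kappa>0$, let $\chi_R$ be a cutoff equal to $1$ on $B_R$ and supported in $B_{2R}$, with $|\nabla\chi_R|\lesssim1/R$. Pair the equation $\kappa^2v=D^*Dv+(q+H_1+V)v$ with $\chi_R^2v$:
$$\kappa^2\|\chi_Rv\|^2\lesssim\|Dv\|_{L^2(B_{2R})}^2+R^{-1}\|Dv\|_{L^2(B_{2R})}\|\chi_Rv\|+\|v\|_{W^1_m}^2 .$$
Hence $\|v\|^2_{L^2(B_R)}=o(R)$. Lemma 6.1 then gives $v=0$, a contradiction. ∎

### 6.3. Proof of Theorem 1.3

We use the Kato–Lavine smoothing theorem [RS, Theorem XIII.30]. For a self-adjoint $H$, a bounded self-adjoint $\chi$ and a closed set $J\subset\mathbb R$, it says that if $\chi(H-z)^{-1}\chi$ is uniformly bounded on $L^2$ for $\operatorname{Re}z\in J$ and $\operatorname{Im}z\neq0$, then
$$\|\chi e^{-itH}1_J(H)u_0\|_{L^2(\mathbb R;L^2)}\lesssim\|u_0\| .$$

Applying $P_c$ to the equation, we may assume $u=P_cu$ and $F=P_cF$. Take $\chi=1$ on $B_{R_0}$. By Theorem 1.1 it suffices to bound $\chi u$ in $L^2_{t,x}$. Proposition 6.2 and the theorem just quoted bound $\chi e^{-itH}u_0$. It remains to treat $u_1=u-e^{-itH}u_0$.

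For $G=P_cG\in W^{-1}$ and every nonreal $z$,
$$\|\chi(H-z)^{-1}G\|\lesssim\|G\|_{LE_0^*}.\tag{6.4}$$
When $\operatorname{Re}z\ge\rho^2-\delta$, this is dual to Proposition 6.2, by (4.5). Otherwise the spectral theorem gives $\|(H-z)^{-1}G\|\lesssim\|G\|_{W^{-1}}$, and (4.5) applies again.

For $z=\tau+i\epsilon$ with $\epsilon>0$, put $\hat u_1(z)=\int_0^\infty e^{izt}u_1\,dt$, and define $\hat F$ likewise. Duhamel's formula gives $\hat u_1=(H-z)^{-1}\hat F$. By Plancherel's theorem and (6.4),
$$\|e^{-\epsilon t}\chi u_1\|_{L^2((0,\infty)\times\mathbb H^d)}\lesssim\|\hat F(\tau+i\epsilon)\|_{L^2_\tau LE_0^*}\lesssim\|F\|_{LE^*}.$$
In the last step, Minkowski's inequality moves the $L^2_\tau$ norm inside the sums over annuli. Let $\epsilon\to0$. Negative times are treated in the same way. ∎

### 6.4. Proof of Theorem 1.5

In the definition of $m$, take for $\mathfrak c$ the corresponding quantity for $H_{\rm stat}$ plus $\varepsilon_1^{-1}$ times that for $H_{\rm pert}$. Then $\sum c_\ell$ is bounded independently of $\varepsilon_1$, and (5.2) holds for $H$ with this weight. Moreover, $H_{\rm pert}:W^0_m\to W^{-2}_{1/m}$ has norm $O(\varepsilon_1)$.

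Let $\mathcal D_0=\|u_0\|+\|F\|_{LE^*}$, and let $u_1$ be the Duhamel solution of (1.1) with $H_{\rm stat}$ in place of $H$. Time mollifications of $F$ converge in $LE^*$ and lie in $C^1_tW^{-1}$, so they produce solutions in $C_tL^2$. Theorems 1.1 and 1.3 then show that $u_1\in C_tL^2$ and $\|u_1\|_{LE}\lesssim\mathcal D_0$. The difference $u_2=u-u_1$ solves
$$(-i\partial_t+H_{\rm stat})u_2=-H_{\rm pert}u,\qquad u_2(0)=0 .$$

For small $s$ let $J_s=(1+sH_{\rm stat})^{-1}$. The Neumann series in Lemma 4.1(a), with $k=0$, applies equally to $H_{\rm stat}$. It shows that $J_s$ has norm $O(1)$ on $W^0_m$, and norm $O(s^{-1})$ from $W^0_m$ to $W^2_m$. By duality it has norm $O(s^{-1})$ from $W^{-2}_{1/m}$ to $W^0_{1/m}$.

Since $J_s$ commutes with $H_{\rm stat}$, we may apply Theorem 1.3 to $J_su_2$, extending the source by zero outside $I$. With (4.4) and (4.5) this gives
$$\|mJ_su_2\|_{t,x}\lesssim\varepsilon_1s^{-1}\|mu\|_{t,x}.$$

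On the other hand, $1-J_s=sJ_sH_{\rm stat}$ has norm $O(s)$ from $W^2_m$ to $W^0_m$. Split $u_2=(1-e^{-\sigma\Lambda})u_2+e^{-\sigma\Lambda}u_2$ with $\sigma=s^{4/5}$. By (4.4) and Lemma 4.1(b),
$$\|m(1-J_s)u_2\|_{t,x}\lesssim(\sigma^{1/4}+s/\sigma)\|u_2\|_{LE}\lesssim s^{1/5}\big(\|u\|_{LE}+\mathcal D_0\big).$$
Inserting these bounds in (5.2), we find
$$\|u\|_{LE}\lesssim\mathcal D_0+(s^{1/5}+\varepsilon_1s^{-1})\|u\|_{LE}.$$
The left side is finite on $I$, again by (5.2). Choose $s$ small and then $\varepsilon_1$ small to absorb the last term. ∎
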